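\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sG}{\mathsf G}

\title{Complete front asymptotics for cascading systems of Fisher--KPP type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a cascade of $k$ Fisher--KPP equations in which each component is fed by the next. For every Fisher--KPP nonlinearity, we give a necessary and sufficient condition on the initial data for the components to converge uniformly to the minimal-speed wave in the frames found by Stavrianidi. This proves Belloum's conjecture on the extremal process of the cascading branching Brownian motion for all $k$. For smooth nonlinearities and steep data, we show that each front has an asymptotic expansion to all orders. We compute its universal $t^{-1/2}$ and $t^{-1}\ln^2t$ terms and find the optimal rate of convergence in shape. For $k=1$, we prove the all-order expansion predicted by Graham.
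\end{abstract}

\section{Introduction}

This paper concerns the fronts of the system
\begin{equation}\label{system}
\begin{split}
&v^i_t=v^i_{xx}+f(v^i)+\alpha v^{i+1}(1-v^i),\qquad 1\le i\le k-1,\\
&v^k_t=v^k_{xx}+f(v^k),\qquad\qquad t>0,\ x\in\R,
\end{split}
\end{equation}
where $\alpha>0$ and $f\in C^2([0,1])$ satisfies
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\qquad 0<f(u)\le u\ \text{ on }(0,1).
\end{equation}
The normalization $f'(0)=1$ is a choice of units. The initial data $v_0^i$ are measurable with values in $[0,1]$, and we always assume that $\liminf_{x\to-\infty}v_0^k(x)>0$. The system is cooperative, so solutions depend monotonically on the data. For $f(v)=v-v^2$, it governs a branching Brownian motion (BBM) with $k$ types.

\subsection{Preliminaries on the Fisher--KPP equation and branching Brownian motion}
The last equation of \eqref{system} has a traveling wave $U$ of minimal speed $2$ \cite{KPP}. It satisfies $U''+2U'+f(U)=0$, $U'<0$, $U(-\infty)=1$, and we fix its translation by
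\[
U(x)=(x+k_*+o(1))e^{-x}\qquad\text{as }x\to+\infty .
\]
Using the link with BBM \cite{McKean}, Bramson \cite{Bramson} showed that solutions with steep data approach $U$ in a frame $2t-\frac32\ln t+x_\infty$. Analytic proofs are given in \cite{Lau,HNRR,NRR1}. For $f(v)=v-v^2$, the level sets are located at
\begin{equation}\label{scalar}
2t-\frac32\ln t+\mathrm{const}-\frac{3\sqrt\pi}{\sqrt t}+\frac98(5-6\ln2)\frac{\ln t}{t}+O\Big(\frac1t\Big).
\end{equation}
The two vanishing terms were predicted in \cite{EvS} and \cite{BBD1,BBD2}, and proved by Nolen, Roquejoffre and Ryzhik \cite{NRR2} and by Graham \cite{Graham}. Graham describes the solution up to an error $O(t^{-3/2+\eps})$, and predicts the form of the expansion to all orders by a formal argument.

For the system, Stavrianidi \cite{Stav} took $f(v)=v-v^2$ and compact perturbations of a step function. She proved that $v^i$ converges locally uniformly to $U$ in the frame
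\begin{equation}\label{frame}
m^i(t)=2t+\Big(n-\frac32\Big)\ln t+\ln\frac{\alpha^n}{n!}+x_\infty,\qquad n=k-i,
\end{equation}
and remarked that the result extends to nonlinearities with $f'\le f'(0)$. Under \eqref{kpp} alone, she located the fronts up to $O(1)$ for $k=2$, and obtained only an upper bound for general $k$.

\subsection{Main results}
Our first theorem needs no hypothesis on $f$ beyond \eqref{kpp}, and it identifies the admissible data exactly.

\begin{theorem}\label{thm1}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\int_0^\infty xe^xv_0^k\,dx<\infty$, and $\int_0^Rxe^xv_0^i\,dx=o(R^{2(k-i)})$ as $R\to\infty$ for every $i<k$.
\item[(b)] There is $x_\infty\in\R$ such that, for every $i$ and with $m^i$ given by \eqref{frame},
\[
\sup_{x\in\R}|v^i(t,x+m^i(t))-U(x)|\to0\qquad\text{as }t\to\infty.
\]
\end{enumerate}
The constant $x_\infty$ depends only on $f$ and $v_0^k$.
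\end{theorem}

The next statement is Conjecture 1.2 of Belloum \cite{Belloum}, for the process recalled in Section \ref{sec:bbm}. It was proved there for $k=2$, and in \cite{Stav} for the law of the maximum.

\begin{corollary}\label{cor}
For every $k\ge2$, the point process of type-$k$ particles, centered at $2t+(k-\frac52)\ln t$, converges in law for the vague topology. The limit is the extremal process of the one-type BBM, with the same decoration and with the intensity multiplied by $\alpha^{k-1}/(k-1)!$.
\end{corollary}

We now resolve the $o(1)$ error in the front location completely. Set
\begin{equation}\label{kappa}
\kappa_n=(n-3)\sqrt\pi-\sum_{j=2}^n\binom nj\frac{\Gamma(j-\frac12)}{(j-2)!}\sum_{m=2}^j(-1)^{j-m}\binom jm\ln m!\,.
\end{equation}
Thus $\kappa_0=-3\sqrt\pi$, $\kappa_1=-2\sqrt\pi$, $\kappa_2=-(1+\frac12\ln2)\sqrt\pi$ and $\kappa_3=-\frac34\sqrt\pi\ln3$.

\begin{theorem}\label{thm2}
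Let $f\in C^\infty([0,1])$ satisfy \eqref{kpp}, and suppose that $\int_0^\infty x^le^xv_0^i\,dx<\infty$ for all $l\in\N$ and all $i$. Fix $i$ and $\ell\in(0,1)$, and put $n=k-i$ and $x_\ell=U^{-1}(\ell)$. For large $t$, the equation $v^i(t,x)=\ell$ has a unique solution $m^i_\ell(t)$, and the following hold.
\begin{enumerate}
\item[(i)] There are exponents $0<a_1<a_2<\dots\to\infty$ and polynomials $P_j$ such that
\[
m^i_\ell(t)\sim m^i(t)+x_\ell+\sum_{j\ge1}t^{-a_j}P_j(\ln t)
\]
as an asymptotic series. The profile $v^i(t,x+m^i_\ell(t))$ also has an expansion to all orders in powers of $t$ and $\ln t$, locally uniformly in $x$.
\item[(ii)] There are constants $b,b'$ such that, for every $\eps>0$,
\[
m^i_\ell(t)=m^i(t)+x_\ell+\frac{\kappa_n}{\sqrt t}-\frac{n(2n-1)}8\,\frac{\ln^2t}t+\frac{b\ln t+b'}t+O(t^{-3/2+\eps}).
\]
\item[(iii)] There is a function $Y$, depending only on $f$ and $\ell$, such that, locally uniformly in $x$,
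\[
v^i(t,x+m_\ell^i(t)-x_\ell)=U(x)+n\,\frac{\ln t}t\,Y(x)+O(1/t).
\]
If $i<k$, the rate $\ln t/t$ is optimal: for every frame $\tilde m(t)$,
\[
\liminf_{t\to\infty}\frac t{\ln t}\sup_{|x|\le1}|v^i(t,x+\tilde m(t))-U(x)|>0 .
\]
\end{enumerate}
\end{theorem}

The coefficients of $t^{-1/2}$ and $t^{-1}\ln^2t$ do not depend on $f$, $\alpha$, $\ell$ or the data. The $t^{-1}\ln^2t$ term is absent for the single equation. For $i<k$, we do not identify the exponents $a_j\ge\frac32$. For the single equation, we obtain the precise form predicted in \cite{Graham}, for every smooth $f$.

\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm2}, with $a$ ranging over $\frac12\N$ and $b$ over $\N$,
\begin{gather*}
m^k_\ell(t)\sim2t-\frac32\ln t+\sum_{a\ge0}\sum_{b\le a}m_{a,b}\,\frac{\ln^bt}{t^a},\\
v^k(t,x+m^k_\ell(t)-x_\ell)\sim U(x)+\sum_{a\ge1}\sum_{b\le a-1}\frac{\ln^bt}{t^a}\,U_{a,b}(x),
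\end{gather*}
the latter locally uniformly in $x$. The leading logarithmic coefficients $m_{a,\lfloor a\rfloor}$ $(a>0)$ and $U_{a,\lfloor a\rfloor-1}$ do not depend on the data. Moreover, \eqref{scalar} holds for every such $f$.
\end{theorem}

\subsection{Connections with related work}
When the components have different diffusivities and growth rates, the coupling can change the speed itself \cite{Holzer,BM}. System \eqref{system} is the critical case, where the effect is logarithmic. For $k=1$, Theorem \ref{thm1} is essentially classical \cite{Bramson,Lau}.

Several ideas below come from earlier work. The comparison with the Dirichlet heat equation and the subsolution in Lemma \ref{lower}(a) are from \cite{HNRR}. Matching at the scale $t^\gamma$ is from \cite{NRR1,NRR2}, and was adapted to the cascade in \cite{Stav}. Barriers with a moving shift go back to \cite{FM}. Berestycki, Brunet and Derrida \cite{BBD2} treat the nonlinear term as a source in an exact identity, which they analyze formally by the Laplace transform. We use a Duhamel identity in the same spirit, and turn it into an iteration that gains a fixed power of $t$ at each step.

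\smallskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:bbm} recalls the branching process, and Section \ref{sec:heur} sets up the variables and the heuristics. Section \ref{sec:edge} analyzes the leading edge. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec:conv}. Section \ref{sec:all} constructs the expansion, and Section \ref{sec:coef} computes its coefficients.

\section{Connection with multitype branching Brownian motion}\label{sec:bbm}

Particles move as independent Brownian motions with generator $\partial_x^2$. Each particle splits at rate $1$ into two of its own type. A particle of type $i<k$ also emits one of type $i+1$ at rate $\alpha$. The process of Corollary \ref{cor} starts from one particle of type $1$ at the origin. (The normalization of \cite{Belloum} is obtained by dividing positions by $\sqrt2$.)

Let $X_u(t)$, $u\in\mathcal N_t^{(k)}$, be the positions of the type-$k$ particles. Take $f(v)=v-v^2$ and $v_0^i=0$ for $i<k$. McKean's formula for the cascade \cite[Section 2]{Stav}, together with the symmetry of Brownian motion, gives
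\begin{equation}\label{mckean}
1-v^i(t,x)=\mathbb E^{(i)}\prod_{u\in\mathcal N_t^{(k)}}\big(1-v_0^k(x-X_u(t))\big),
\end{equation}
where the initial particle has type $i$ and sits at the origin.

For the one-type BBM centered at $2t-\frac32\ln t$, the particle positions converge in law to a point process $\Xi$ \cite{ABBS,ABK}. It is a decorated Cox process with intensity $C^*Z_\infty e^{-x}dx$, where $Z_\infty$ is the limit of the derivative martingale. Translating $\Xi$ by $c$ multiplies this intensity by $e^c$.

\section{Change of variables and PDE heuristics}\label{sec:heur}

We write $s=\ln t$ and $\N=\{0,1,\dots\}$. The constants $C,c,K>0$ may change from line to line, and $\eps>0$ is arbitrarily small. Extend $f$ to a compactly supported function on $\R$ with the same regularity. Set $g(u)=u-f(u)$, so that $0\le g(u)\le Cu^2$ on $[0,1]$. For $0\le n<k$, let
\[
u_n(t,y)=v^{k-n}(t,2t+y),\qquad z_n=e^yu_n,\qquad u_{-1}=z_{-1}=0.
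\]
Then
\begin{equation}\label{zeq}
\partial_tz_n=\partial_y^2z_n+\alpha z_{n-1}-N_n,\qquad N_n=e^y\big(g(u_n)+\alpha u_nu_{n-1}\big)\ge0 .
\end{equation}
Let $G_t$ be the heat kernel and $\sG(t,y,y')=G_t(y-y')-G_t(y+y')$. The odd part of Duhamel's formula is
\begin{equation}\label{duhamel}
\begin{split}
z_n(t,y)-z_n(t,-y)=\sum_{m=0}^n\frac{\alpha^{n-m}}{(n-m)!}\Big[&t^{n-m}\int_\R\sG(t,y,y')z_m(0,y')\,dy'\\
&-\int_0^t\!\!\int_\R(t-\tau)^{n-m}\sG(t-\tau,y,y')N_m(\tau,y')\,dy'd\tau\Big].
\end{split}
\end{equation}
For $y>0$ and $w=yy'/2t$, we have
\begin{equation}\label{kernel}
\sG=\frac{yy'e^{-(y^2+y'^2)/4t}}{2\sqrt\pi\,t^{3/2}}\,\frac{\sinh w}w,\qquad
|\sG|\le\frac{y|y'|}tG_t(y-|y'|),\qquad\int_0^\infty|\sG|\,dt=\min(y,|y'|).
\end{equation}

The heuristic picture is as follows. The source $N_n$ lives within a distance $O(\ln t)$ of the origin, so from $y=t^\gamma$ it looks like a dipole. The main term of \eqref{duhamel} is then a multiple of $t^{n-3/2}y$. A wave placed at $y=\theta$ gives $z_n\approx e^\theta y$, and comparing the two yields \eqref{frame}. An error of relative size $t^{-p}$ near the front changes $z_n(t,t^\gamma)$ only by a relative amount of about $t^{-p-\gamma}$. Returning to the front with this better boundary value improves the original error, and the process can be repeated.

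\section{Long-time asymptotics of the leading edge}\label{sec:edge}

After a translation, $v_0^k\ge c$ on $(-\infty,1]$. In this section we assume that
\begin{equation}\label{H}
\int_0^Ry\,z_n(0,y)\,dy\le CR^{2n}\qquad\text{for all }R\ge1\text{ and all }n.
\end{equation}

\subsection{An upper bound}
\begin{lemma}\label{upper}
For $t\le e$, we have $N_n\le Ct^{-3/4}e^{-|y|/4}$. For $t\ge e$,
\begin{align}
z_n(t,y)&\le Ct^{n-3/2}s^2(1+y_+)(1+y_+/\sqrt t)^{2n},\label{zbound}\\
N_n(t,y)&\le C\min\big(t^{n-3/2}s^3e^{-|y|/4s},\ t^Ce^{-|y|/2}\big).\label{Nbound}
\end{align}
\end{lemma}

\begin{proof}
Fix $T\ge e$ and $b=2\ln T$. For $y\le-b$, we have $z_n\le T^{-2}$. For $y>-b$, the comparison principle gives $z_n\le\sum_m\frac{(\alpha t)^{n-m}}{(n-m)!}h_m$, where
\[
h_m(t,y)=T^{-2}+\int_{-b}^\infty\sG(t,y+b,y'+b)z_m(0,y')\,dy'.
\]
By \eqref{H}, $\int_{-b}^R(y'+b)z_m(0,y')\,dy'\le CbR^{2m}$ for $R\ge1$. A dyadic decomposition and \eqref{kernel} then give
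\[
h_m(T,y)\le T^{-2}+Cb(y+b)T^{-3/2}(\sqrt T+y_+)^{2m},
\]
which proves \eqref{zbound}.

The second bound in \eqref{Nbound} follows from $N_n\le C\min(e^y,e^{-y}(z_n+z_{n-1})^2)$. It implies the first bound for $|y|\ge Ks$. For $|y|\le Ks$, use $N_n\le Cz_n$.

For $t\le e$, the heat kernel on $\R$ gives $z_n\le Ct^{-1/2}(1+|y|)^C$. We conclude with $N_n\le C\min(e^y,e^{-y/2}(z_n+z_{n-1})^{3/2})$.
\end{proof}

\subsection{The solution at the scale $t^\gamma$}
By Lemma \ref{upper}, we may define
\begin{gather*}
A=\frac1{2\sqrt\pi}\Big(\int_\R y\,z_0(0,y)\,dy-\int_0^\infty\!\!\int_\R y\,N_0\,dy\,dt\Big),\qquad
J_m(t)=\frac{t^{-m}}{2\sqrt\pi}\int_0^\infty ye^{-y^2/4t}z_m(0,y)\,dy,\\
A_n(t)=\frac{\alpha^n}{n!}A+\sum_{m=1}^n\frac{\alpha^{n-m}}{(n-m)!}J_m(t).
\end{gather*}
By \eqref{H}, $J_m$ and $tJ_m'$ are bounded for $t\ge1$. For $m\ge1$, we have $J_m\to0$ if and only if $\int_0^Ryz_m(0,y)\,dy=o(R^{2m})$.

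\begin{lemma}\label{edge}
Let $0<\gamma\le\frac15$. Uniformly for $t^\gamma/2\le y\le2t^\gamma$,
\[
z_n(t,y)=y\,t^{n-3/2}\big(A_n(t)+o(1)\big).
\]
If the data are as in Theorem \ref{thm2}, the last factor equals $A\alpha^n/n!+O(t^{-\gamma}s^C)$.
\end{lemma}

\begin{proof}
We use \eqref{duhamel}, in which $z_n(t,-y)\le e^{-y}$. By \eqref{Nbound} and the last formula in \eqref{kernel}, the times $\tau\ge t/2$ contribute $O(t^{n-3/2}s^C)$.

For $\tau\le t/2$, we have $|\sG|\le Cy|y'|t^{-3/2}$, so the source terms with $m\ge1$ contribute $O(yt^{n-2}s^C)$. For $m=0$, we insert
\[
(t-\tau)^n\sG(t-\tau,y,y')=\frac{t^{n-3/2}yy'}{2\sqrt\pi}\Big(1+O\Big(\frac{\tau+y^2+y'^2}t\Big)\Big).
\]
By Lemma \ref{upper}, this produces the double integral in $A$, with an error $O(t^{-1/2}s^C)$.

It remains to treat the initial data. For $m=0$, dominated convergence gives the first integral in $A$. For $m\ge1$, the first formula in \eqref{kernel} and \eqref{H} give $\int\sG z_m(0,y')\,dy'=yt^{m-3/2}(J_m(t)+O(y^2/t))$. If all moments of the data are finite, then $J_m=O(1/t)$ for $m\ge1$, and the error for $m=0$ is $O(y^2/t)$.
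\end{proof}

\subsection{Lower bounds}
\begin{lemma}\label{lower}
{\rm(a)} Let $h$ be compactly supported in $[0,\infty)$, with $0\le h\le z_0(0,\cdot)$. Then
\[
A\ge c\,e^{-C\|h\|_{L^1}}\int yh\,dy,
\]
where $c,C$ depend only on $f$. In particular, $A>0$.

{\rm(b)} There is $K$ such that $u_n(t,y)\ge1-1/t$ for all $n$, all large $t$ and all $y\le-Ks$.
\end{lemma}

\begin{proof}
(a) Let $w=\int\sG h\,dy'$ on $y>0$. Since $N_0\le Ce^{-y}z_0^2$, we have $z_0\ge a(t)w$, where $a(0)=1$ and $a'=-Ca\sup_ye^{-y}w$. For $y\le y'/2$, we have $e^{-y}\sG\le Cy't^{-3/2}e^{-y'^2/16t}$. For $y\ge y'/2$, we have $e^{-y}\sG\le C\min(t^{-1/2},t^{-3/2})$. Both bounds are integrable in $t$, uniformly in $y'$. Hence $a\ge e^{-C\|h\|_{L^1}}$, and Lemma \ref{edge} gives the claim.

(b) Let $\underline v\le v^k$ be the solution with datum $c\mathbf 1_{x\le1}$. It is nonincreasing in $x$, so the subsolution in (a) gives $\underline v(t,x)\ge ct^{-3/2}$ for $x\le2t$. Choose $\lambda>0$ with $f(u)\ge2\lambda^2u$ on $[0,\frac12]$. On the interval $0<2t-x<\pi/\lambda$, the function $ct^{-3/2}e^{\lambda^2\tau}\sin(\lambda(2t-x))$ is a subsolution for $\underline v(t+\tau,x)$ until its maximum reaches $\frac12$. This takes a time $\tau=O(\ln t)$. By the monotonicity of $\underline v$, we obtain $u_0\ge\frac12$ for $y\le-Ks$.

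Now let $w=1-u_n$. We have $w_t\le w_{yy}+2w_y-cw$ wherever $u_0\ge\frac12$ (if $n=0$) or $u_{n-1}\ge\frac12$ (if $n\ge1$). Suppose this holds for $y\le-Ks$. On $T/2\le t\le T$, $y\le-K\ln T$, we compare $w$ with $e^{-c(t-T/2)}+e^{c'(y+K\ln T)}$, where $c'>0$ and $c'^2+2c'=c$. This gives $w(T,y)\le1/T$ for $y\le-K'\ln T$. The claim follows by induction on $n$.
\end{proof}

\section{Convergence to the minimal speed wave}\label{sec:conv}

\subsection{The linearization at the wave}
Put $\mu=\sqrt{1-f'(1)}-1>0$ and
\[
\Phi=e^xU,\qquad\psi=\Phi-\Phi'=-e^xU',\qquad H=-\partial_x^2+g'(U),\qquad r=\frac1{1+e^x},\qquad\varrho=e^xr .
\]
Then $\Phi''=e^xg(U)$, $H\psi=0$, and $\Phi=x+k_*+O(e^{-(1-\eps)x})$ on $\R$. For $x\le0$, we have $1-U\asymp e^{\mu x}$ and $\psi\asymp e^{(1+\mu)x}$. For $x\ge0$, we have $\psi\asymp1+x$.

The potential $g'(U)$ may be negative, and we use $\psi$ to compensate for this. For $L\ge1$, define
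\[
\omega(x)=\psi(x)\int_x^{20L}\psi(x')^{-2}\int_{-\infty}^{x'}\psi\varrho\;dx''\,dx'.
\]
The integrand in $x'$ is comparable to $1+e^{-\mu x'}$. Hence, for $x\le10L$,
\begin{equation}\label{omega}
H\omega=\varrho,\qquad\omega\asymp\varrho+L\psi,\qquad|\omega'|\le C\omega,\qquad\omega\le CL(1+x_+)\varrho\le CL^2\varrho .
\end{equation}

\subsection{Construction of the barriers}
Fix $\beta=\min(\mu/4,1/8)$.

\begin{proposition}\label{match}
Assume \eqref{H}. Let $T$ be large, $L=T^{\beta/5}$, $I=[T-\sqrt T,T]$ and $\theta_*=(n-\frac32)\ln T+O(1)$. Suppose that $|z_n(t,L)/(Le^{\theta_*})-1|\le\eta\le\frac12$ for $t\in I$. Then, for $y\le L$ and $x=y-\theta_*$,
\[
|u_n(T,y)-U(x)|\le C\big(\eta+L^{-1}\ln T\big)(1+x_+)r(x).
\]
\end{proposition}

\begin{proof}
We first bound the coupling term. If $\theta\ge\theta_*$, $t\in I$, $y\le L$ and $x=y-\theta$, then
\begin{equation}\label{forcing}
u_{n-1}(t,y)(1-U(x))\le CT^{-2\beta}r(x).
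\end{equation}
Indeed, for $x\le-\frac12\ln T$, we have $1-U\le CT^{-\mu/2}$. For $x\ge-\frac12\ln T$, the bound \eqref{zbound} gives $u_{n-1}\le CT^{-1}s^2Le^{-x}\le CT^{-1/2}s^2Lr(x)$.

Let $\theta^\pm=\theta_*\pm C(\eta+L^{-1}\ln T)$, with $C$ so large that $U(L-\theta^-)\le u_n(t,L)\le U(L-\theta^+)$ on $I$. Put $T_0=T-\sqrt T$. Let $\theta_\pm(t)$ be affine, with $\theta_\pm(T)=\theta^\pm$, $\theta_+(T_0)=2L$ and $\theta_-(T_0)=-8L$. With $\Omega=e^{-x}\omega$, define
\[
w^\pm(t,y)=\big(U\pm T^{-\beta}\Omega\big)(y-\theta_\pm(t)),\qquad t\in I,\ y\le L.
\]
Write $\mathcal Pw=w_t-w_{yy}-2w_y-f(w)-\alpha u_{n-1}(1-w)$, so that $\mathcal Pu_n=0$. By \eqref{omega}, we have $-\Omega''-2\Omega'-f'(U)\Omega=r$ and $|U'|+\Omega+|\Omega'|\le CL^2r$. Also $|\theta_\pm'|\le10LT^{-1/2}$. The coupling term has the good sign for $w^-$, and \eqref{forcing} controls it for $w^+$. Therefore
\[
\pm\mathcal Pw^\pm\ge\big(T^{-\beta}-CL^3T^{-1/2}-CL^4T^{-2\beta}\big)r\ge0 .
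\]

At $y=L$, we have $w^-\le u_n\le w^+$, because $\theta_-\le\theta^-$ and $\theta_+\ge\theta^+$. At $t=T_0$, we have $w^+\ge1-Ce^{-\mu L}+cT^{-\beta}\ge1$.

It remains to compare $w^-$ and $u_n$ at $t=T_0$. For $y\le-L$, Lemma \ref{lower}(b) gives $w^-\le1-cT^{-\beta}\le u_n$. For $|y|\le L$, we use $\partial_tu_n\ge\partial_y^2u_n+2\partial_yu_n$ on $[T_0-L,T_0]$ and Lemma \ref{lower}(b) again:
\[
u_n(T_0,y)\ge\frac12\int_{4L}^\infty G_L\,dy'\ge e^{-5L}\ge U(7L)\ge w^-(T_0,y).
\]
The comparison principle yields $w^-\le u_n\le w^+$ at time $T$. We conclude using $|U'|\le C(1+x_+)r$ and $T^{-\beta}\Omega\le CL^{-4}(1+x_+)r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Assume \eqref{H}. The function $A_n$ is bounded above and below by positive constants, and $tA_n'$ is bounded. By Lemma \ref{edge}, Proposition \ref{match} applies with $e^{\theta_*}=T^{n-3/2}A_n(T)$ and $\eta=o(1)$. For $y\ge L$, both $u_n$ and the wave tend to zero uniformly, by \eqref{zbound}. Hence
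\begin{equation}\label{general}
\sup_{y\in\R}\big|u_n(t,y)-U\big(y-(n-\tfrac32)s-\ln A_n(t)\big)\big|\to0 .
\end{equation}
Under (a), $A_n(t)\to A\alpha^n/n!$. This proves (b) with $x_\infty=\ln A$.

Conversely, assume (b), and let $n$ be the smallest index for which the condition in (a) on $u_n(0,\cdot)$ fails.

Suppose $n=0$. Then there are compactly supported functions $0\le h\le z_0(0,\cdot)$ on $[0,\infty)$ with $\|h\|_{L^1}\le1$ and $\int yh$ arbitrarily large. Truncate $v_0^k$ to the right of the support of $h$. By Lemma \ref{lower}(a), the truncated problem has arbitrarily large $A$. Its solution lies below $v^k$, so \eqref{general} contradicts (b).

Suppose $n\ge1$. Then $x_\infty=\ln A$, and $\int_{2^j}^{2^{j+1}}yz_n(0,y)\,dy\ge c4^{jn}$ for infinitely many $j$. On each dyadic interval, multiply $u_n(0,\cdot)$ by the largest factor in $(0,1]$ that makes this integral at most $4^{jn}$. The reduced data satisfy \eqref{H} for the indices $0,\dots,n$, and $\limsup J_n>0$. By \eqref{general}, the reduced solution is ahead of $m^{k-n}$ by a fixed distance along a sequence of times. This again contradicts (b). \qed

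\subsection{Proof of Corollary \ref{cor}}
Let $\Xi_t$ be the point process in the corollary, and let $c_k=\ln(\alpha^{k-1}/(k-1)!)$. Let $\Xi_t'$ be the one-type BBM centered at $2t-\frac32\ln t-c_k$. Given a continuous, compactly supported $\varphi\ge0$ and $R>0$, take $v_0^k(x)=1-e^{-\varphi(-x)}\mathbf 1_{x\ge-R}$ in \eqref{mckean}. By Theorem \ref{thm1}, applied with $i=1$ and with $i=k$, the quantities
\[
\mathbb E\big[e^{-\langle\Xi_t,\varphi\rangle};\ \Xi_t((R,\infty))=0\big]\qquad\text{and}\qquad\mathbb E\big[e^{-\langle\Xi'_t,\varphi\rangle};\ \Xi'_t((R,\infty))=0\big]
\]
both tend to $1-U(-c_k-x_\infty)$. The case $\varphi=0$ shows that the limiting probability of the restricting events tends to $1$ as $R\to\infty$. So the Laplace functionals of $\Xi_t$ and $\Xi'_t$ have the same limit, which is that of $\Xi$ translated by $c_k$. \qed

\section{The expansion to all orders}\label{sec:all}

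From now on, we assume the hypotheses of Theorem \ref{thm2}. Put
\[
E_n(t)=A\frac{\alpha^n}{n!}t^{n-3/2},\qquad\sigma_n=\ln E_n,\qquad\delta=\frac\beta{10},\qquad\gamma=\frac\delta{20},\qquad L=t^\gamma .
\]
In this section, $n$ is fixed and $x=y-\sigma_n(t)$. The functions $U,\Phi,\psi,\varrho,\omega$ are evaluated at $x$ unless indicated otherwise. Lemma \ref{edge} and Proposition \ref{match}, used at the scale $t^{\beta/5}$, give
\begin{equation}\label{start}
|z_n-E_n\Phi|\le CE_nt^{-\delta}(1+x_+)\varrho\qquad\text{for }y\le L.
\end{equation}
We measure errors in the norm $\|F\|=\sup_{y\le L}|F|/(E_n\varrho)$, which is a function of $t$. Note that $|e^{-y}F|\le\|F\|$.

\subsection{Functions with expansions}
The component $z_n$ feels all the earlier fronts, which sit at distances $s,2s,\dots$ behind its own. We therefore need expansions along every line $y=cs$.

All functions below are smooth and defined for large $t$. We write $F=\cO(w)$ if $(t\partial_t)^j\partial_y^lF=O(w)$ for all $j,l$. We write $F\simeq_MP$ if $(t\partial_t)^j\partial_y^l(F-P)=O(t^{-M})$ for $j+l\le M$. In the definitions, sums are finite, $a\in\R$, $b\in\N$, and the stated property is required for every $M$.
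\begin{itemize}
\item $\cS$ consists of the functions of $t$ that are $\simeq_M$ a linear combination of terms $t^as^b$.
\item $\cE$ consists of the functions $\phi$ on $\R$ that equal, at each end, a linear combination of terms $e^{ax}x^b$ plus a remainder whose derivatives of all orders are $O(e^{-M|x|})$.
\item $\cB$ consists of the functions $F(t,y)$, $y\le L$, with the following property. For every $c\in\R$, there is a strip $|y-cs|\le c's$, with $c'=c'(c,M)>0$, on which $F\simeq_M\sum t^as^b\phi_{a,b}(y-cs)$ with $\phi_{a,b}\in\cE$.
\item $\cA$ consists of the $F\in\cB$ such that $F=\cO(t^C\varrho)$ for some $C$, and such that, on some region $K(M)s\le y\le L$, $F$ is $\simeq_M$ a polynomial in $y$ with coefficients in $\cS$.
\end{itemize}
We say that $z_n$ is \emph{expandable} if, for every $M$, there is $V\in\cA$ with $\|z_n-V\|=O(t^{-M})$.

The class $\cE$ is stable under products, derivatives and primitives. It contains $U$ and all $g^{(l)}(U)$. It also contains every solution of $\phi''=q\phi$, when $q\in\cE$ has finite nonnegative limits at $\pm\infty$. Indeed, at each end these equations are exponentially small perturbations of constant-coefficient equations with real characteristic roots. Inserting an expansion into the perturbation and integrating improves the remainder by a fixed exponential factor.

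\begin{lemma}\label{calculus}
{\rm(a)} $\cB$ is an algebra, stable under $\partial_t$ and $\partial_y$. It contains $\cS$ and all functions $\phi(y-cs-c'')$ with $\phi\in\cE$.

{\rm(b)} If $F\in\cB$, then $F(t,cs)\in\cS$ and $\int_{cs}^yF\,dy'\in\cB$. If $F\in\cA$, then $F(t,L)\in\cS$.

{\rm(c)} If $F\in\cA$ and $\|F\|=O(t^{-p})$, then $F=\cO(t^{-p+\eps}E_n\varrho)$.

{\rm(d)} If $V,\tilde V\in\cA$ and $\|V-E_n\Phi\|=O(t^{-c})$, then $e^yg(e^{-y}V)$ and $e^{-y}V\tilde V$ belong to $\cA$.
\end{lemma}

\begin{proof}
(a) Products and derivatives are taken term by term. On a narrow strip around a line $y=c_1s$ with $c_1\ne c$, replace $\phi$ by its expansion at infinity and use $e^{a(y-cs)}=t^{a(c_1-c)}e^{a(y-c_1s)}$.

(b) Cover the relevant compact range of $y/s$ by finitely many strips, and integrate term by term. The constants of integration are in $\cS$, because $\phi(cs)\in\cS$ for $\phi\in\cE$. For $F(t,L)$, use the polynomial in the definition of $\cA$.

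(c) In the variables $(s,y)$, all derivatives of $F$ are $O(t^C\varrho)$, with the same exponent $C$. Interpolate between this bound and the hypothesis on the unit squares $[s,s+1]\times[y-1,y]$.

(d) By (c), $e^{-y}V=U+\cO(t^{-c/2})$. Taylor's formula at $U$ gives $g(e^{-y}V)\in\cB$. Both functions in (d) are $\cO(t^C\varrho)$, since $g(u)/u$ is smooth, and both are $\simeq_M0$ for $y\ge K(M)s$.
\end{proof}

\subsection{The inner problem}
The linearized equation has the potential $q=g'(U)+\tilde U$, where $\tilde U=\alpha U(y-\sigma_{n-1})$ for $n\ge1$ and $\tilde U=0$ for $n=0$. We construct an approximate inverse by treating the two fronts separately.

\begin{lemma}\label{parametrix}
If $R\in\cA$ and $\|R\|=O(t^{-p})$, there is $W\in\cA$ with $W(t,L)=0$ and
\[
\|W\|=O(L^2t^{-p}),\qquad\|-W_{yy}+qW-R\|=O(L^2t^{-p-\beta}).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a fixed smooth cutoff function of $x+s/2$, equal to $0$ for $x\le-s/2-1$ and to $1$ for $x\ge-s/2$.

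Let $W_2$ be the bounded solution on $\R$ of $-W_2''+((1+\mu)^2+\tilde U)W_2=(1-\chi)R$. The functions $e^{\pm x}$ are strict supersolutions, so
\[
|W_2|\le CE_nt^{-p}\min(e^x,t^{-1}e^{-x}).
\]
By variation of constants,
\[
W_2=\phi_+\int_{-\infty}^y\phi_-(1-\chi)R+\phi_-\int_y^\infty\phi_+(1-\chi)R .
\]
Here $\phi_\pm$ are normalized positive homogeneous solutions decaying at $\pm\infty$. They are logarithmic translates of elements of $\cE$, and their derivatives are $O(\phi_\pm)$. On any bounded range of $y/s$, cutting the first integral at $-K(M)s$ changes $W_2$ by a term $\simeq_M0$. Lemma \ref{calculus} thus gives $W_2\in\cB$. Differentiating the formula gives $W_2=\cO(t^C\min(e^x,e^{-x}))$, so $W_2\in\cA$.

Next, let $\tilde\psi=\psi\int_x^\infty\psi^{-2}$. It solves $H\tilde\psi=0$, so it lies in $\cE$, and it tends to $1$ exponentially at $+\infty$. Set
\[
W_1=\tilde\psi\int_{-\infty}^y\psi\chi R-\psi\int_0^y\tilde\psi\chi R+c(t)\psi ,
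\]
with $c(t)$ chosen so that $W_1+W_2=0$ at $y=L$. Then $HW_1=\chi R$. Since $1/\psi(L-\sigma_n)\in\cS$, Lemma \ref{calculus} gives $c\in\cS$ and $W_1\in\cA$. For $x\le-s/2-1$, the function $W_1$ is a multiple of $\psi$. The maximum principle for $W_1/\omega$ and \eqref{omega} give $\|W_1\|=O(L^2t^{-p})$.

Take $W=W_1+W_2$. The error is $\tilde UW_1+(g'(U)-(1+\mu)^2)W_2$.

For the first term, $\tilde U\le Ct^{-1/8}$ when $x\ge-3s/4$. When $x\le-3s/4$, the decay of $\psi/\varrho$ gives $|W_1|\le Ct^{-\mu/4}\|W_1\|E_n\varrho$. For the second term, $|g'(U)-(1+\mu)^2|\le Ct^{-\mu/4}$ when $x\le-s/4$. When $x\ge-s/4$, we have $|W_2|\le CE_nt^{-p-1/2}\varrho$.
\end{proof}

Write $\cF[V]=V_t-V_{yy}+e^yg(e^{-y}V)-\alpha z_{n-1}(1-e^{-y}V)$, so that $\cF[z_n]=0$.

\begin{lemma}\label{inner}
Suppose that $z_{n-1}$ is expandable or $n=0$. Suppose also that $z_n(t,L)=b(t)+O(E_nt^{-p})$, with $b\in\cS$ and $p\ge\delta/2$. Then, for every $M$, there is $V\in\cA$ with $\|V-E_n\Phi\|=O(t^{-\delta/4})$, $\|\cF[V]\|=O(t^{-M})$ and
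\[
|z_n-V|\le CE_nt^{-p-\gamma}(1+x_+)\varrho\qquad\text{for }y\le L .
\]
\end{lemma}

\begin{proof}
We may assume $M\ge p+1$.

\emph{Construction of $V$.} In this step we replace $z_{n-1}$ in $\cF$ by an approximation in $\cA$, at a cost $O(t^{-M})$. Start from $V=E_n\Phi+c(t)\psi$, with $c\in\cS$ chosen so that $V(t,L)=b$. By \eqref{start}, $\|c\psi\|=O(t^{-\delta/2})$. Using $\partial_t(E_n\Phi)=E_n\sigma_n'\psi$ and \eqref{forcing}, we get $\|\cF[V]\|=O(t^{-\delta/2})$.

Suppose now that $V\in\cA$, $\|V-E_n\Phi\|=O(t^{-\delta/4})$ and $\|\cF[V]\|=O(t^{-p'})$ with $p'\ge\delta/2$. By Lemma \ref{calculus}(d), $\cF[V]\in\cA$. Let $W$ be given by Lemma \ref{parametrix} with $R=-\cF[V]$. As $L^2=t^{\delta/10}$, we have $\|W\|=O(t^{-\delta/4})$, and
\[
\cF[V+W]=\cF[V]+W_t-W_{yy}+\big(q+O(t^{-\delta/4})\big)W .
\]
By Lemma \ref{calculus}(c), $\|W_t\|=O(t^{-p'-1/2})$. Hence $\|\cF[V+W]\|=O(t^{-p'-3\delta/20})$. The boundary value is unchanged. After finitely many steps, the residual is $O(t^{-M})$.

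\emph{Comparison.} Fix a large $T$, put $T_0=T-\sqrt T$, and consider $t\in[T_0,T]$. Freeze $L$ and $\sigma_n$ at time $T$ in the definitions of $x$ and $\omega$. On $y\le t^\gamma$, the difference $W=z_n-V$ solves
\[
W_t-W_{yy}+\tilde qW=-\cF[V],\qquad\tilde q\ge g'(U(x))-CT^{-\delta/4},
\]
where the lower bound uses \eqref{start} and $\alpha u_{n-1}\ge0$. By \eqref{omega}, $-\omega''+\tilde q\omega\ge\varrho/2\ge c\,\omega/L^2$. On the right boundary, $\omega\asymp L^2$. At time $T_0$, $|W|\le T^C\varrho$. The comparison principle gives
\[
|W|\le C\Big(E_n(T)\big(T^{-p}L^{-2}+T^{-M}\big)+T^Ce^{-c(t-T_0)/L^2}\Big)\omega .
\]
Set $t=T$ and use $\omega\le CL(1+x_+)\varrho$.
\end{proof}

\subsection{The outer problem}
The combinations
\[
\zeta_n=\sum_{m=0}^n\frac{(-\alpha t)^{n-m}}{(n-m)!}z_m,\qquad\mathsf N=\sum_{m=0}^n\frac{(-\alpha t)^{n-m}}{(n-m)!}N_m
\]
satisfy the uncoupled equation $\partial_t\zeta_n=\partial_y^2\zeta_n-\mathsf N$.

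We also need the half-derivative in time, acting on expansions. Let $\Lambda(a)=\Gamma(a+1)/\Gamma(a+\frac12)$. For a polynomial $P$, define
\[
\cD\big(t^aP(s)\big)=t^{a-1/2}\Lambda(a+\partial_s)P(s),
\]
where $\Lambda$ is expanded in its Laurent series at $a$. At the poles $a=-1,-2,\dots$, the symbol $\partial_s^{-1}$ denotes any primitive. We write $\equiv$ for equality of expansions modulo a series $\sum_{j\in\N}c_jt^{-3/2-j}$. This absorbs the choice of primitive.

\begin{lemma}\label{outer}
Suppose that $z_0,\dots,z_{n-1}$ are expandable. Let $V\in\cA$ satisfy $\|V-E_n\Phi\|=O(t^{-\delta/4})$ and
\begin{equation}\label{hyp}
|z_n-V|\le CE_nt^{-p}(1+x_+)\varrho\qquad\text{for }y\le L.
\end{equation}
Then there are $B,D\in\cS$ with $D\equiv-\cD B$, and an integer $J$, such that for $L/2\le y\le L$,
\begin{equation}\label{outerexp}
\zeta_n(t,y)=\sum_{j<J}\Big(\frac{y^{2j}}{(2j)!}B^{(j)}(t)+\frac{y^{2j+1}}{(2j+1)!}D^{(j)}(t)\Big)+O(E_nt^{-p}s^C).
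\end{equation}
\end{lemma}

\begin{proof}
Put $\nu=p+\frac32-n$, so that $E_nt^{-p}\asymp t^{-\nu}$.

\emph{Step 1: moments of the source.} Let $M_l(t)=\int y^l\mathsf N\,dy$. By \eqref{Nbound}, we may restrict the integral to $|y|\le Ks$. There we replace $z_n$ by $V$, and the other $z_m$ by accurate approximations in $\cA$. Lemma \ref{calculus} gives
\[
M_l=P_l+e_l,\qquad e_l=O(t^{-\nu}s^C).
\]
Here $P_l$ is smooth on $[0,\infty)$, vanishes near $0$, and is a finite combination of terms $t^as^b$ for large $t$. The remainder $e_l$ is locally integrable on $[0,\infty)$.

\emph{Step 2: multipole expansion.} For $y>0$, let $\cK[P]=-2\int_0^tG'_{t-\tau}(y)P(\tau)\,d\tau$. This is the solution of the heat equation with zero initial data and boundary values $P$. In the odd part of Duhamel's formula for $\zeta_n$, expand
\[
\sG(t,y,y')=-2\sum_{j<J}\frac{y'^{\,2j+1}}{(2j+1)!}G_t^{(2j+1)}(y)+\text{remainder}.
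\]
For $|y'|\le y/2$, the remainder is at most $C|y'|^{2J}y^{-2J-1}$, uniformly in $t$. By Lemma \ref{upper}, it contributes $O(t^Cy^{-2J-1})$ to the source term, with an exponent $C$ independent of $J$. The region $|y'|\ge y/2$ contributes less than any power of $t$, and so does $\zeta_n(t,-y)$. For the initial data, we use instead the remainder bound $C|y'|^{2J}t^{-J-1/2}$, valid for all $y'$. Taking $J$ large, we obtain
\[
\zeta_n=\sum_{j<J}c_jG_t^{(2j+1)}(y)-\sum_{j<J}\frac{\partial_y^{2j}\cK[M_{2j+1}]}{(2j+1)!}+O(t^{-\nu}).
\]

\emph{Step 3: the remainders $e_l$.} Let $l$ be odd, and consider $\int_0^tG^{(l)}_{t-\tau}(y)e_l(\tau)\,d\tau$. Since $\int_0^\infty|G_\tau^{(l)}(y)|\,d\tau\le Cy^{1-l}$, the times $\tau\ge t/2$ contribute $O(t^{-\nu}s^C)$. For $\tau\le t/2$, let $J'$ be the least element of $\N$ with $J'\ge\nu-1$, and write
\[
G^{(l)}_{t-\tau}=\sum_{j<J'}\frac{(-\tau)^j}{j!}G_t^{(l+2j)}+O(\tau^{J'}t^{-1-J'}).
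\]
For $j<J'$, the integral $\int_0^\infty\tau^je_l\,d\tau$ converges, with tail $O(t^{j+1-\nu}s^C)$, and $G_t^{(l+2j)}=O(t^{-1-j})$. The last term contributes $O(t^{-\nu}s^C)$. Thus $e_l$ only changes the constants $c_j$, up to an admissible error. Since $\partial_y^{2j}\cK[P_l]=\cK[P_l^{(j)}]$, we arrive at
\[
\zeta_n=h+O(t^{-\nu}s^C),\qquad h=\cK[B]+\sum_jc_jG_t^{(2j+1)},\qquad B=-\sum_{j<J}\frac{P^{(j)}_{2j+1}}{(2j+1)!},
\]
where the sum in $h$ is finite.

\emph{Step 4: expansion at $y=0$.} The function $h$ solves the heat equation, is smooth up to $y=0$, and satisfies $h(t,0)=B$. Moreover, $|\partial_y^{2j}h|\le C_jt^{C-j}$ with $C$ independent of $j$. To see this, split $B$ smoothly at times comparable to $t$. Let the derivatives fall on the kernel for the early part and on $B$ for the late part.

Since $y^2/t\le t^{-1/2}$, Taylor's formula gives \eqref{outerexp}, after increasing $J$, with
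\[
D=h_y(t,0)\equiv-\frac1{\sqrt\pi}\frac d{dt}\int_0^t\frac{B(\tau)}{\sqrt{t-\tau}}\,d\tau .
\]
Changing $B$ on a bounded interval changes the right side by a series in the powers $t^{-3/2-j}$. For $\operatorname{Re}a>-1$ and $t>1$, the Beta integral gives
\[
\frac1{\sqrt\pi}\frac d{dt}\int_1^t\frac{\tau^a}{\sqrt{t-\tau}}\,d\tau=\Lambda(a)t^{a-1/2}+\sum_{j\ge0}\frac{c'_j}{a+j+1}\,t^{-3/2-j}.
\]
The left side is entire in $a$, so the identity extends to all $a$. Taking Laurent coefficients in $a$ treats the terms $\tau^a\ln^b\tau$. This shows that $D\in\cS$ and $D\equiv-\cD B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(i)}
We show by induction on $n$ that $z_n$ is expandable. By \eqref{start}, the bound \eqref{hyp} holds with $p=\delta$ and $V=E_n\Phi$. Suppose it holds for some $p\ge\delta$. Lemma \ref{outer} and the induction hypothesis give $b\in\cS$ with
\[
z_n(t,L)=b+O(E_nt^{-p+\gamma/2}).
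\]
Lemma \ref{inner} then gives \eqref{hyp} with $p+\gamma/2$ in place of $p$. Thus \eqref{hyp} holds for every $p$, and $z_n$ is expandable.

On the strip around $y=(n-\frac32)s$, it follows that for every $M$ there is a finite sum with
\[
u_n(t,x+\sigma_n)=U(x)+\sum_{a>0,\,b}t^{-a}s^b\phi_{a,b}(x)+O(t^{-M})
\]
locally uniformly in $x$. The terms with $a\le0$ reduce to $U$ by \eqref{start}. By parabolic regularity, the convergence in Theorem \ref{thm1} holds in $C^1_{\rm loc}$, so the level set is a single point for large $t$. Since $U'(x_\ell)\ne0$, the implicit function theorem gives the expansion of that point. Taylor's formula then gives the expansion of the recentered profile. Such expansions are unique, so the finite sums for different $M$ are truncations of one series. \qed

\section{Computation of the coefficients}\label{sec:coef}

We work with approximations $V_n\in\cA$ from Lemma \ref{inner}, and omit errors $O(t^{-M})$ with $M$ as large as we wish. Estimates may be differentiated at the cost of $t^\eps$, by the interpolation used in Lemma \ref{calculus}(c).

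Let $\Pi_n(t,y)$ be the polynomial in $y$ that represents $V_n$ for $y\ge Ks$. We will use the following fact. If a polynomial of bounded degree is small on $[L/2,L]$ or on $[Ks,2Ks]$, then its coefficients obey the same bound, up to powers of $s$. Hence Lemma \ref{outer} gives
\begin{equation}\label{dtn}
\partial_yZ\equiv-\cD Z,\qquad\text{where}\quad Z=\sum_{m=0}^n\frac{(-\alpha t)^{n-m}}{(n-m)!}\Pi_m,
\end{equation}
at $y=0$. By translation invariance, \eqref{dtn} holds at every fixed $y$.

\subsection{The profile near the front}
Let $\theta_n=m_\ell^{k-n}-2t-x_\ell$, represented by an element of $\cS$, so that $\theta_n=\sigma_n+O(t^{-\delta})$. From now on, $x=y-\theta_n$ and $X=x+k_*$. Write
\[
V_n=e^{\theta_n}\big(\Phi(x)+W_n(t,x)\big).
\]
Then $W_n(t,x_\ell)=0$, and $W_n=\cO(t^{-\delta/2}\varrho)$ for $x\le Ks$. Dropping the index $n$, the equation for $W$ is
\begin{equation}\label{Weq}
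\begin{gathered}
HW=-\theta'\psi+\alpha e^{-\theta}V_{n-1}(1-U)-\mathcal R,\\
\mathcal R=W_t+\theta'(W-W_x)+Q+\alpha e^{-\theta-x}V_{n-1}W,
\end{gathered}
\end{equation}
where $Q=e^x[g(U+e^{-x}W)-g(U)-g'(U)e^{-x}W]=O(e^{-x}W^2)$. Thus $W=\cI(HW)$, with
\[
\cI R(x)=\psi(x)\int_x^{x_\ell}\psi(x')^{-2}\int_{-\infty}^{x'}\psi R\;dx''\,dx'.
\]
For each of the weights $w=\varrho$, $w=1$ and $w=1+e^{-x}$, the bound $|R|\le w$ implies $|\cI R|\le C(1+x_+^2)w$. The last case uses $\mu>0$. If $R$ is a polynomial up to an exponentially small error at $+\infty$, then so is $\cI R$, and the polynomial parts satisfy $-(\cI R)''=R$.

On $x\le Ks$, we have $e^{-\theta}V_{n-1}=O(s/t)$ and $e^{-x}W=O(t^{-\delta/2})$. So \eqref{Weq} gives $|HW|\le Cs/t+Ct^{-\delta/2}|W|$. Applying $\cI$ and absorbing the last term, we get
\begin{equation}\label{Wfirst}
W_n=\cO(t^{-1+\eps})\qquad\text{for }x\le Ks .
\end{equation}
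It follows that $\mathcal R=O(t^{-2+\eps}(1+e^{-x}))$. For $n\ge1$, put $d=\theta_n-\theta_{n-1}=\ln(\alpha t/n)+O(t^{-\delta})$. By \eqref{Wfirst} for $W_{n-1}$ and the asymptotics of $\Phi$,
\[
e^{-\theta_n}V_{n-1}=e^{-d}(X+d)+O\big(t^{-2+\eps}(1+e^{-x})\big).
\]
Therefore, for $-K\le x\le Ks$,
\begin{equation}\label{Wsecond}
W_n=-\theta_n'\,\cI\psi+\alpha e^{-d}\,\cI\big[(X+d)(1-U)\big]+O(t^{-2+\eps}),
\end{equation}
where the second term is absent for $n=0$.

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
The expansion follows from \eqref{Wsecond}, with $Y=e^{-x}\cI[1-U]$. Let $n\ge1$, and suppose that a frame $\tilde m$ gives an error $o(s/t)$ on $[-1,1]$ along a sequence of times. Then $\eta=\tilde m-2t-\theta_n$ tends to $0$ along this sequence, and
\[
\eta U'+o(\eta)+n\frac stY=o(s/t)\qquad\text{on }[-1,1].
\]
Hence $\eta=O(s/t)$, and $Y$ is a multiple of $U'$ on $[-1,1]$. This is impossible, since $H(e^xU')=0$ while $H(e^xY)=1-U>0$.
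\end{proof}

\subsection{Proof of Theorem \ref{thm2}(ii)}
Write $e^{\theta_n}=E_n(1+\xi_n)$ and $\hat\sigma_n=(n-\frac32)s+\ln(\alpha^n/n!)$. Let $E_nB_n$ and $E_nD_n$ be the values of $\Pi_n$ and $\partial_y\Pi_n$ at $y=\ln A-k_*$. At this point, $X=-\hat\sigma_n-\ln(1+\xi_n)$. By \eqref{Wfirst},
\begin{equation}\label{BD}
B_n=-(1+\xi_n)\big(\hat\sigma_n+\ln(1+\xi_n)\big)+O(t^{-1+\eps}),\qquad D_n=1+\xi_n+O(t^{-1+\eps}).
\end{equation}
For a sequence $(b_m)$, let $\Delta^nb=\sum_m(-1)^{n-m}\binom nmb_m$, so that $b_n=\sum_j\binom nj\Delta^jb$. Then \eqref{dtn} reads
\begin{equation}\label{dtn2}
t^{n-3/2}\Delta^nD\equiv-\cD\big(t^{n-3/2}\Delta^nB\big).
\end{equation}
The undetermined series contributes the powers $t^{-n-j}$, $j\in\N$, to $\Delta^nD$. For $n=0$, its first coefficient is fixed by $D_0\to1$.

\emph{The order $t^{-1/2}$.} Inserting $B_m=-\hat\sigma_m+O(t^{-\delta/2})$ into \eqref{dtn2} gives $\xi_n=\kappa_nt^{-1/2}+O(t^{-1/2-\delta/4})$, where
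\[
\Delta^n\kappa=\Lambda(n-\tfrac32+\partial_s)\,\Delta^n\hat\sigma .
\]
We have $\Lambda(-\frac32)=\Lambda(-\frac12)=0$, $\Lambda'(-\frac32)=2\sqrt\pi$ and $\Lambda'(-\frac12)=\sqrt\pi$. Also $\hat\sigma_0=-\frac32s$, $\Delta\hat\sigma=s+\ln\alpha$, and $\Delta^n\hat\sigma=-\Delta^n(\ln m!)$ for $n\ge2$. Therefore
\[
\kappa_0=-3\sqrt\pi,\qquad\Delta\kappa=\sqrt\pi,\qquad\Delta^n\kappa=-\frac{\Gamma(n-\frac12)}{(n-2)!}\,\Delta^n(\ln m!)\quad(n\ge2),
\]
which is \eqref{kappa}. Inserting this expansion of $\xi_m$ into \eqref{BD} and \eqref{dtn2} improves its error to $O(t^{-1+\eps})$. Hence
\[
B_m=-\hat\sigma_m-\kappa_m(\hat\sigma_m+1)t^{-1/2}+O(t^{-1+\eps}).
\]

\emph{The order $t^{-1}$.} Let $d_m=\ln(\alpha t/m)$, with the convention $md_m=0$ for $m=0$. In \eqref{Wsecond}, we now have $\theta_m'=(m-\frac32)/t$ and $\alpha e^{-d}=m/t$, up to $O(t^{-3/2+\eps})$. The polynomial part of $\psi$ is $X-1$. So, up to $O(t^{-1/2+\eps})$, the polynomial part of $tW_m$ has second derivative $-\frac32X-(m-\frac32+md_m)$. This gives
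\begin{gather*}
D_m=1+\xi_m+t^{-1}T_m(s)+O(t^{-3/2+\eps}),\\
T_m=-\tfrac34\hat\sigma_m^2+(m-\tfrac32+md_m)\hat\sigma_m+c_m+c'\,md_m,
\end{gather*}
for some constants $c_m,c'$. By \eqref{dtn2}, $\xi_n=\kappa_nt^{-1/2}+t^{-1}p_n(s)+O(t^{-3/2+\eps})$, where the polynomials $p_n$ satisfy
\begin{equation}\label{second}
\Delta^n(p+T)=\Lambda(n-2+\partial_s)\,\Delta^n\big(\kappa(\hat\sigma+1)\big),
\end{equation}
up to an additive constant when $n\le1$. In particular, $\deg p_n\le2$.

Let $\lambda_m$ be the coefficient of $s^2$ in $p_m$. The Laurent expansions of $\Lambda$ at $-2$ and $-1$ begin with
\[
\Lambda(-2+\partial_s)=-\frac3{4\sqrt\pi}\Big(\partial_s^{-1}+2\ln2-\frac53+\cdots\Big),\qquad\Lambda(-1+\partial_s)=-\frac1{2\sqrt\pi}\,\partial_s^{-1}+\cdots .
\]
The coefficient of $s$ in $\Delta^n(\kappa\hat\sigma)$ is $\frac92\sqrt\pi$ for $n=0$ and $-\frac72\sqrt\pi$ for $n=1$. So the coefficient of $s^2$ on the right side of \eqref{second} is $-\frac{27}{16}$ for $n=0$, $\frac78$ for $n=1$, and $0$ for $n\ge2$. Hence
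\[
\lambda_n-\tfrac34(n-\tfrac32)^2+n(n-\tfrac32)=-\tfrac{27}{16}+\tfrac78n,\qquad\text{that is,}\qquad\lambda_n=-\frac{n(2n-1)}8 .
\]
Since $\theta_n=\sigma_n+\ln(1+\xi_n)$, this proves (ii). \qed

For $n=0$, the coefficient of $s$ in \eqref{second} gives
\[
p_0'=-\tfrac{27}8\big(2\ln2-\tfrac53\big)=\tfrac98(5-6\ln2).
\]
This proves \eqref{scalar} for every smooth $f$, in agreement with \cite{BBD2,Graham}.

\subsection{Proof of Theorem \ref{thm3}}
Take $n=0$. Call a sum of terms $t^{-a}s^b$ \emph{tame} if all its terms have $a\in\frac12\N$ and $b\le a$. Its \emph{leading part} consists of the terms with $b=\lfloor a\rfloor$. Products and $t\partial_t$-derivatives of tame sums are tame, and their leading parts depend only on those of the factors. Call a sum \emph{universal} if it is tame and its leading part is independent of the data.

Write $\theta_0-\sigma_0\sim\sum_at^{-a}\theta_{[a]}(s)$. We prove by induction on $p\in\frac12\N$, $p\ge1$, that the terms with $a<p$ form a universal sum. The case $p=1$ follows from Theorem \ref{thm2}(ii). Assume the claim for $p$.

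For $n=0$, the argument for \eqref{Wfirst} works with the weight $\varrho$, and gives $W=\cO(t^{-1+\eps}\varrho)$. Substitute the identity $W=\cI[-\theta'\psi-\mathcal R]$ into itself repeatedly, expanding $Q$ by Taylor's formula. Each substitution gains a factor $t^{-1+\eps}$. So $tW$ is a universal sum up to $O(t^{-p+\eps}\varrho)$ on $x\le Ks$. Its coefficients are functions of $x$ that are polynomial at $+\infty$ up to exponentially small errors.

Let $\hat X=y-\sigma_0+k_*$, and write $\Pi_0\sim E_0\sum_at^{-a}Z_a(s,\hat X)$. Since $\Pi_0$ is the polynomial part of $e^{\theta_0}(\Phi+W)$, the terms with $a<p$ form a universal sum. For $p\le a<p+\frac12$, we have
\[
Z_a=\theta_{[a]}(s)(\hat X-1)+\tilde Z_a,
\]
where $\tilde Z_a=0$ for $a\ne p$, and $t^{-p}\tilde Z_p$ is universal. Moreover, $t^{1-p}\partial_{\hat X}^2\tilde Z_p$ is universal, because only $W$ contributes to it.

At fixed $y$, the derivative in $s$ acts as $\partial=\partial_s+\frac32\partial_{\hat X}$. Since \eqref{dtn} holds at every $y$, we obtain the polynomial identity
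\[
\theta_{[a]}+\partial_{\hat X}\tilde Z_a=-\Lambda(-1-a+\partial)Z_{a-1/2}.
\]
When $a$ is an integer, it holds after applying $\partial$ to both sides. There are three cases.
\begin{itemize}
\item If $a\ne p$, then $Z_{a-1/2}=0$, so $\theta_{[a]}=0$.
\item If $a=p$ is not an integer, then $\Lambda$ is regular at $-1-p$. The identity shows that $t^{-p}\theta_{[p]}$ is universal.
\item If $a=p$ is an integer, then
\[
\theta_{[p]}'=-\partial_s\partial_{\hat X}\tilde Z_p-\tfrac32\partial^2_{\hat X}\tilde Z_p-\partial\Lambda(-1-p+\partial)Z_{p-1/2},
\]
and $\partial\Lambda(-1-p+\partial)$ is a power series in $\partial$. Each term on the right has degree at most $p-1$ in $s$, and its coefficient of $s^{p-1}$ is independent of the data. So $t^{-p}\theta_{[p]}$ is universal.
\end{itemize}
This proves the claim for $p+\frac12$. Thus $\theta_0-\sigma_0$ and $tW$ are universal to all orders. Together with \eqref{scalar}, this proves Theorem \ref{thm3}. \qed

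\end{document}
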